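\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}

\begin{document}

\title{Proofs of Temperature Chaos for the Domain Walls of the Two-Dimensional $\pm J$ Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the domain wall free energy of the $\pm J$ Ising spin glass on the square lattice is chaotic in temperature in two regimes. On tori of length $L$ and width up to order $\sqrt{\ln L}$, chaos holds at arbitrarily low positive temperatures. On $L\times L$ tori at high temperature we compute the two temperature correlator and find that the chaos exponent is exactly $1/2$. We also prove that the total free energy is not chaotic, uniformly down to $T=0$. Chaos of domain walls in square samples at low temperature remains unproved.
\end{abstract}

\maketitle

\paragraph*{Introduction ---}
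A small change of temperature is expected to reorganize a large spin glass completely \cite{mckay,braymoore,fisherhuse}. One test of this \emph{temperature chaos} uses the free energy cost $F_{DW}$ of reversing a boundary condition. Chaos means that the correlation coefficient $C_{DW}$ of $F_{DW}(T)$ and $F_{DW}(T+\Delta T)$ vanishes when the size $L$ diverges. Before this happens, scaling theory \cite{nifle} predicts
\begin{equation}
1-C_{DW}\sim (L/\ell)^{2\zeta}\;,\qquad \ell\sim\Delta T^{-1/\zeta}\;,
\label{eq:scaling}
\end{equation}
which defines the chaos length $\ell$ and the chaos exponent $\zeta$.

Lukic, Marinari, Martin and Sabatini \cite{lukic} applied this test numerically to the two-dimensional model with couplings $\pm1$. They saw no chaos in the total free energy. For domain walls, with $L\le30$, they saw chaos and estimated $\zeta=0.95\pm0.05$ at low $T$. Later work revealed an additional crossover length for discrete couplings \cite{thm,jk}, and indicated that the asymptotic regime needs $L\gtrsim100$ \cite{thm}. These conclusions rest on numerical data and scaling arguments.

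On the rigorous side, lattice spin glasses are known to be chaotic under a random change of the \emph{couplings} \cite{chatterjee,cks,bg}. Temperature chaos has been proved in mean field models \cite{al} and, for widely separated temperatures, in a directed polymer \cite{ggh}. We know of no proof for the $\pm J$ model. The proofs of disorder chaos average over the noise added to the couplings, and a change of temperature adds no noise.

Here we give such a proof, for the model and the correlator of \cite{lukic}, in two regimes. One reaches every positive temperature but needs elongated samples. The other concerns square samples and gives the exact exponent, but needs high temperature.

The note is organized as follows. After fixing notation we exclude chaos in the total free energy. We then prove chaos of domain walls on long tori. Next we compute $\zeta$ on square tori. We end by comparing with the low temperature data and stating what is left open.

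\paragraph*{Model, observables and methods ---}
The spins $\sigma_i=\pm1$ live on a square lattice torus with $L$ columns and $W$ rows, $L,W\ge3$. The energy is
\begin{equation}
H_J(\sigma)=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j\;,
\end{equation}
with independent uniform signs $J_{ij}$. A bar denotes the average over $J$. We write $\beta=1/T$ and $t=\tanh\beta$, and a prime refers to a second temperature $T'$.

The $W$ horizontal bonds between two consecutive columns form a \emph{gap}. Reversing the couplings of one gap turns periodic boundary conditions into antiperiodic ones. We set $F=F_{pbc}$ and $F_{DW}=F_{pbc}-F_{apbc}$. The reversal preserves the law of $J$, so $\overline{F_{DW}}=0$ and
\begin{equation}
C_{DW}(T,T')=\frac{\overline{F_{DW}(T)F_{DW}(T')}}
{\left[\,\overline{F_{DW}(T)^2}\;\overline{F_{DW}(T')^2}\,\right]^{1/2}}\;.
\end{equation}
The correlation coefficient of the total free energies is called $C_F(T,T')$.

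We use two classical tools, each stated where it is needed: the fermionic form of the Ising transfer matrix and the convergence of the high temperature expansion.

\paragraph*{The total free energy ---}
We begin with the observable that is not chaotic.

\smallskip\noindent
\textbf{Result 1.} \emph{There is $c_0>0$ such that, for $L=W>60$ and any $T_1,\dots,T_N\in[0,1/2]$,}
\begin{equation}
\frac1{N^2}\sum_{i,j=1}^N C_F(T_i,T_j)\ge c_0\;.
\label{eq:total}
\end{equation}

If $F$ were chaotic, the left side would tend to $1/N$ for distinct temperatures, which is impossible for $N>1/c_0$. The $T_i$ may depend on $L$ and tend to zero.

To prove this we find one variable that is correlated with $F$ at all these temperatures, in the spirit of \cite{wa}. Take a $b\times b$ block. Let $U=1$ if none of its plaquettes is frustrated, and $U=0$ otherwise. Then $\overline U=u=2^{-(b-1)^2}$.

If $U=1$, the isolated block has free energy at most $-2b(b-1)$. In general its free energy is at least $-2b(b-1)+N_f-Tb^2\ln2$, where $N_f$ counts frustrated plaquettes. Indeed, each of these has an unsatisfied bond, which costs $2$ and borders at most two plaquettes. Isolating the block changes $F$ by at most $4b$. Conditioning on $U=1$ therefore lowers the mean of $F$ by at least
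\[
\tfrac12(b-1)^2-Tb^2\ln2-8b\;.
\]
This exceeds $1$ for $b=60$ and $T\le1/2$, so ${\rm Cov}(-F,U)\ge u$.

Let $X$ be the sum of $U$ over $n\ge(L/120)^2$ disjoint blocks. Then ${\rm Cov}(-F,X)\ge nu$ and ${\rm Var}\,X\le nu$. Reversing a coupling changes $F$ by at most $2$, so ${\rm Var}\,F\le2L^2$ by the Efron--Stein inequality. Hence the correlation coefficient of $-F$ and $X$ is at least $\sqrt{c_0}$, with $c_0=u/(2\cdot120^2)$.

The left side of (\ref{eq:total}) is the variance of the average of the standardized variables $-F(T_i)$. This average has covariance at least $\sqrt{c_0}$ with the standardized $X$, and the Cauchy--Schwarz inequality gives (\ref{eq:total}).

\paragraph*{Domain walls at all temperatures ---}
Our bound involves an explicit function $\delta_W(T)$, given in (\ref{eq:masses}) below. It is the difference between the inverse correlation lengths of a fully frustrated strip and a ferromagnetic strip. We call $T$ and $T'$ \emph{dual} if $\sinh2\beta\,\sinh2\beta'=1$.

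\smallskip\noindent
\textbf{Result 2.} \emph{For any $T,T'>0$ there is a constant $c$ such that, for all $L,W\ge3$,
\begin{equation}
|C_{DW}(T,T')|\le\exp\left(cW-L\,e^{-cW^2/\Delta}\right)
\label{eq:long}
\end{equation}
whenever $\Delta\equiv\min\{1,|\delta_W(T)-\delta_W(T')|\}>0$. In particular:}

\emph{(i) For any fixed $W$ and $T$, and all $T'\neq T$ close enough to $T$, $C_{DW}$ decays exponentially in $L$.}

\emph{(ii) If $T\ne T'$ are not dual, there are $a,W_0>0$ such that $|C_{DW}|\le e^{-\sqrt L}$ for large $L$ and $W_0\le W\le a\sqrt{\ln L}$.}

\smallskip
Statement (ii) covers every pair of distinct temperatures below the Onsager point $T\simeq2.27$, and so the whole temperature range of \cite{lukic}.

The idea is to weight each sample by the square of its domain wall free energy. Under this weight two simple patterns of couplings occur with frequencies that reveal the temperature. Different samples thus carry the variance at $T$ and at $T'$. The factorization argument below follows the theory of equilibrium states of matrix products \cite{fk,morris}, and the final step is a conditional form of Kakutani's argument \cite{kakutani}.

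In this section $A\lesssim B$ means $A\le e^{cW}B$, and $A\asymp B$ means that this holds in both directions. The constant $c$ depends only on $T,T'$ and may change from line to line.

\emph{Transfer matrices.} Call \emph{letter} the set of the $2W$ couplings $J_i$ of a column and $\tilde J_i$ of the next gap. A sample is a word $w$ of $L$ independent uniform letters, and a word has probability $P(w)=4^{-W|w|}$. The transfer matrix of a letter is
\begin{align}
M(a)={}&\prod_i\left(\cosh\beta+J_i\sinh\beta\;\sigma^z_i\sigma^z_{i+1}\right)
\label{eq:M}\\
\times&\prod_i\left[\cosh\beta\,(1+\sigma^x_i)+\tilde J_i\sinh\beta\,(1-\sigma^x_i)\right].\nonumber
\end{align}
Let $M(w)$ be the ordered product, with $M=1$ for the empty word. It commutes with $Q=\prod_i\sigma_i^x$, and $M_-(w)$ denotes its restriction to $Q=-1$. We have $Z_{pbc}=\Tr M$ and $Z_{apbc}=\Tr QM$, whose difference is $2\Tr M_-$. Using the Hilbert--Schmidt norm, define
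\[
x(w)=\|M_-(w)\|/\|M(w)\|\;.
\]

For nonempty $w$, all entries of $M(w)$ in the spin basis are positive. Any two of them are $\asymp$, since changing the spins of the end columns changes the energy by $O(W)$. It follows that $Z_{pbc}\asymp Z_{apbc}\asymp\|M\|$ and $\|M(ww')\|\asymp\|M(w)\|\,\|M(w')\|$. Therefore
\begin{gather}
|F_{DW}|\asymp|\Tr M_-(w)|/\|M(w)\|\lesssim x(w)\;,\label{eq:Fx}\\
x(ww')\lesssim x(w)\,x(w')\;.\label{eq:sub}
\end{gather}
All singular values of $M(a)$ are $\asymp1$. Hence $x(a)\asymp1$, and $x(w)\ge e^{-cW|w|}$ for nonempty $w$.

\emph{One random letter prevents cancellations.} For a set $B$ of rows, let $|B\rangle$ be the state with $\sigma^x_i=-1$ on $B$ and $\sigma^x_i=1$ elsewhere. The states with $|B|$ odd are an orthonormal basis of the sector $Q=-1$.

Expand (\ref{eq:M}) in the monomials $\prod_{i\in A}J_i\prod_{i\in B}\tilde J_i$. The coefficient of such a monomial is $\prod_{i\in A}\sigma^z_i\sigma^z_{i+1}|B\rangle\langle B|$ times a number that is at least $(2\sinh^2\beta)^W$. By choosing $A$ we can send $|B\rangle$ to any $|B'\rangle$ of the same parity. Every matrix unit of the odd sector thus appears among the coefficients. Parseval's identity gives, for arbitrary matrices $Y,Y'$ on that sector,
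\begin{align}
\overline{\left(\Tr YM_-(a)\right)^2}&\gtrsim\|Y\|^2\;,\label{eq:span1}\\
\overline{\|YM_-(a)Y'\|^2}&\gtrsim\|Y\|^2\,\|Y'\|^2\;,\label{eq:span2}
\end{align}
where only the letter $a$ is averaged. From (\ref{eq:sub}) and (\ref{eq:span2}),
\begin{equation}
\overline{x(waw')^2}\asymp x(w)^2\,x(w')^2
\label{eq:glue}
\end{equation}
for all fixed words $w,w'$.

Let $b_n$ be the mean of $x^2$ over words of length $n$. By (\ref{eq:sub}), $b_{n+1}\lesssim b_n$. Together with (\ref{eq:glue}) this shows that $b_{n+m}\asymp b_nb_m$. Fekete's lemma then provides a number $p$, with $|p|\le cW$, such that $b_n\asymp e^{np}$ for all $n$.

\emph{Two measures on the samples.} On words of length $L$ define the probability $\nu(w)=P(w)x(w)^2/b_L$, and likewise $\nu'$. Applying (\ref{eq:span1}) to the last letter gives $\overline{F_{DW}^2}\gtrsim b_{L-1}\gtrsim b_L$. With (\ref{eq:Fx}) we obtain
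\begin{equation}
|C_{DW}|\lesssim\sum_{|w|=L}\sqrt{\nu(w)\nu'(w)}\;.
\label{eq:hell}
\end{equation}

Put $h(w)=x(w)^2e^{-|w|p}$. By (\ref{eq:glue}), the $\nu$-probability that the sample starts with $w$ is $\asymp P(w)h(w)$. Now fix a word $v$ with $|w|+1+|v|\le L$. Let $q$ be the conditional probability, given the prefix $w$, that it is followed by an arbitrary letter and then by $v$. Using (\ref{eq:glue}) once more,
\begin{equation}
q\asymp P(v)\,h(v)\;,
\label{eq:q}
\end{equation}
uniformly in $w$, $v$ and $L$. The same holds at $T'$.

\emph{Two solvable patterns.} Let $a_\pm$ be the letters with all $\tilde J_i=1$ and all $J_i=\pm1$. We use the ferromagnetic word $v_F=(a_+a_+)^n$ and Villain's fully frustrated word \cite{villain} $v_V=(a_+a_-)^n$. Up to a scalar, $M(a_\pm)=D^{\pm1}E$, with
\[
D=e^{\beta\sum\sigma^z_i\sigma^z_{i+1}}\;,\quad E=e^{\beta^*\sum\sigma^x_i}\;,\quad e^{-2\beta^*}=t\;.
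\]
Conjugation by $D^{1/2}$, whose condition number is $\asymp1$, makes both $DEDE$ and $DED^{-1}E$ symmetric and positive definite. For either word we therefore have $x(v)\asymp e^{-2nm}$, where $e^{2m}$ is the ratio of the largest eigenvalues in the sectors $Q=1$ and $Q=-1$.

These eigenvalues follow from the fermionic representation \cite{kaufman,sml}, which we recall. The operator $Q$ is the parity of the fermion number. The momenta $k$ are the odd multiples of $\pi/W$ for $Q=1$ and the even multiples for $Q=-1$. We write $\sum_+$ and $\sum_-$ for sums over these two sets of $W$ momenta.

On a pair of modes $\pm k$, $0<k<\pi$, the matrices $D$ and $E$ act as the identity on singly occupied states. On the span of the empty and doubly occupied states they act as $e^{-2\beta(\tau_z\cos k+\tau_x\sin k)}$ and $e^{2\beta^*\tau_z}$, where $\tau_x,\tau_z$ are Pauli matrices. An unpaired mode $k\in\{0,\pi\}$ contributes $e^{\mp\beta\cos k}$ and $e^{\pm\beta^*}$, with the upper sign when it is empty.

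Taking traces and using $\sinh2\beta\sinh2\beta^*=1$, the $2\times2$ blocks of $DE$ and $DED^{-1}E$ have eigenvalues $e^{\pm\gamma_k}$ and $e^{\pm\epsilon_k}$, where $\gamma_k,\epsilon_k\ge0$ and
\begin{align*}
\cosh\gamma_k&=\cosh2\beta\cosh2\beta^*-\cos k\;,\\
\cosh\epsilon_k&=\cosh4\beta^*+2\sin^2k\;.
\end{align*}
Both dispersions are smallest at $k=0$, where $\gamma_0=2|\beta-\beta^*|$ and $\epsilon_0=4\beta^*$. The top state of the even sector has no excitation. The top state of the odd sector has the mode $k=0$ occupied. This gives
\begin{align}
m_F&=\tfrac12\Big(\sum\nolimits_+-\sum\nolimits_-\Big)\gamma_k+2\max(\beta^*-\beta,0)\;,\nonumber\\
m_V&=\tfrac14\Big(\sum\nolimits_+-\sum\nolimits_-\Big)\epsilon_k+2\beta^*\;,\nonumber\\
\delta_W&\equiv m_V-m_F\;.
\label{eq:masses}
\end{align}

\emph{End of the proof.} For each of the two words,
\[
h(v)/h'(v)\asymp\exp\left\{-2n\,[\,2(m-m')+p-p'\,]\right\}\;.
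\]
We do not know $p-p'$, but it is the same for both. The two square brackets differ by $2[\delta_W(T)-\delta_W(T')]$, so one of them has absolute value at least $\Delta$. We choose that word, with $n=\lceil c_1W/\Delta\rceil$ and $c_1$ large. By (\ref{eq:q}), for every prefix one of $q,q'$ is at least four times the other. Both are at least $e^{-cWn}$.

Consider the conditional laws of the next $2n+1$ letters under $\nu$ and $\nu'$. By Cauchy--Schwarz, the sum of the geometric means of their probabilities is at most
\begin{align*}
\sqrt{qq'}+\sqrt{(1-q)(1-q')}&\le1-\tfrac12(\sqrt q-\sqrt{q'})^2\\
&\le1-\tfrac18e^{-cWn}\;.
\end{align*}
We now perform the sum in (\ref{eq:hell}) block by block, from right to left. Each of the $\lfloor L/(2n+1)\rfloor$ complete blocks contributes this factor, and the leftover letters contribute at most $1$. This proves (\ref{eq:long}).

For (i), note that $\delta_W$ is real analytic in $\beta>0$, because the kink of $\gamma_0$ cancels the one of the maximum in $m_F$. As $\beta\to0$ we have $\gamma_k=2\beta^*-2\beta\cos k+O(\beta^2)$ and $\epsilon_k=4\beta^*+O(\beta^2)$. Hence $\delta_W=2\beta+O(\beta^2)$ is not constant, and the zeros of $\delta_W(T')-\delta_W(T)$ are isolated.

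For (ii), the periodic functions $\gamma_k$ and $\epsilon_k$ have derivatives of bounded variation. The differences of sums in (\ref{eq:masses}) are therefore $O(1/W)$, and
\[
\delta_W\to2\min(\beta,\beta^*)\quad\hbox{as }W\to\infty\;.
\]
This limit takes equal values only at equal or dual temperatures. So $\Delta$ is bounded below for $W\ge W_0$, and it remains to choose $a$ such that $cW^2/\Delta\le\frac13\ln L$.

\paragraph*{The chaos exponent $\zeta$ ---}
We return to square samples.

\smallskip\noindent
\textbf{Result 3.} \emph{There are $t_0,K>0$ with the following property. For every compact interval $I\subset(0,t_0]$ there is $K_I$ such that, for $L=W$ large enough and all $t,t'\in I$,}
\begin{gather}
C_{DW}(T,T')=\exp\left[-L\,(t-t')^2\,(1+\eta)\right]\;,\label{eq:square}\\
|\eta|\le K\max(t,t')^2+K_I/L\;.\nonumber
\end{gather}

The estimate is uniform as $t'\to t$. It therefore establishes (\ref{eq:scaling}) with $\zeta=1/2$ and $\ell\simeq(t-t')^{-2}$, and it also describes the complete loss of correlation for $L\gg\ell$. The proof adapts the Ornstein--Zernike decomposition into irreducible pieces \cite{cc} to a pair of graphs, one for each temperature.

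\emph{The expansion.} For a graph with bond variables $x_e$, let $\Xi(x)$ be the uniform average over the spins of $\prod_{e=ij}(1+x_e\sigma_i\sigma_j)$. The cluster expansion \cite{kp} gives a radius $r_1>0$ such that, on every graph of degree at most five, $\Xi\neq0$ and $|\ln\Xi|$ is at most the number of bonds when all $|x_e|\le r_1$.

Write $\ln\Xi=\sum_n\lambda(n)\,x^n$, where $n$ assigns a multiplicity to each bond and $|n|$ is the total multiplicity. By factorization and gauge invariance, $\lambda(n)=0$ unless the multigraph $n$ is connected and has even degrees. Cauchy's estimate on the support of $n$ gives $|\lambda(n)|\le K_0^{|n|}$.

A spin correlation $g=\langle\sigma_i\sigma_j\rangle$, $i\ne j$, is the derivative of $\ln\Xi$ with respect to an auxiliary bond $ij$, taken at zero. Its coefficients, also called $\lambda(n)$, obey the same bound. They live on connected multigraphs whose only odd vertices are $i$ and $j$. For $i=j$ we have $g=1$.

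At most $16^d$ connected multigraphs with $|n|=d$ contain a given site. Indeed, each is determined by a closed walk that covers every bond $e$ exactly $2n_e$ times.

On the torus, a multigraph with even degrees crosses all gaps with the same parity. Reversing a gap selects the odd ones, so $F_{DW}=-Tf(t)$ with
\[
f(z)=2\sum_{n\ \rm odd}\lambda(n)\,z^{|n|}J^n\;.
\]
The disorder average of $J^{n+n'}$ is $1$ if $n\equiv n'$ modulo $2$, and $0$ otherwise. Hence
\begin{equation}
G(z,z')\equiv\overline{f(z)f(z')}=4\sum_{n\equiv n'}\lambda(n)\lambda(n')\,z^{|n|}z'^{\,|n'|}\;,
\label{eq:G}
\end{equation}
with $n,n'$ odd. We allow complex $z,z'$, with $r=\max(|z|,|z'|)$ small.

\emph{Irreducible pieces.} Call a gap \emph{simple} if $n$ and $n'$ each cross it once, necessarily on the same bond. In every other gap $n+n'$ has total multiplicity at least four.

Suppose that in some gaps we keep a single bond $e_i$ and set the other variables to zero. The torus becomes a ring of slabs, and
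\[
\Xi=\Big(1+\prod_ix_{e_i}g_i\Big)\prod_i\Xi_i\;.
\]
Here $\Xi_i$ refers to the isolated slab $i$, and $g_i$ is its correlation between the two sites where the bonds are attached. The part of $\ln\Xi$ that is linear in each $x_{e_i}$ is $\prod_ix_{e_i}g_i$. The weights in (\ref{eq:G}) therefore factorize exactly at the simple gaps.

Consider a slab of $m\ge1$ columns, with an entry site in the first column and an exit site in the last one. Let $y\in(-L/2,L/2]$ be their vertical displacement. Define
\[
V(s,k)=\sum_{m,y}s^m\cos ky\sum_{n\equiv n'}\lambda(n)\lambda(n')\,\frac{z^{|n|}z'^{\,|n'|}}{(zz')^{m-1}}\;.
\]
The inner sum runs over pairs of terms of the entry--exit correlation with no simple gap. Both exponents of $z,z'$ in the quotient are nonnegative. Their sum $j=|n|+|n'|-2(m-1)$ is even and satisfies
\[
j\ge2(m-1)+2|y|\;.
\]
In particular $|n|+|n'|\le2j$, so the absolute values of the coefficients with a given $j$ sum to at most $K_1^{\,j}$. For small $r$, the series $V$ is thus analytic and bounded for $|s|\le4$, $|{\rm Im}\,k|\le1$, uniformly in $L$.

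The only term with $j=0$ is $s$. For $j=2$, the case $m=1$, $y=\pm1$ gives $2szz'\cos k$. The case $m=2$, $y=0$ gives nothing, since its support is a single bond, on which $g=x_e$. Consequently
\begin{equation}
V(s,k)=s\,(1+2zz'\cos k)+O(r^4)\;.
\label{eq:V}
\end{equation}

We now sum (\ref{eq:G}) over the positions of the simple gaps and the rows of their bonds. Translation and reflection invariance give
\begin{equation}
\frac{G}{4(zz')^L}=R-\sum_kL\,[s^L]\ln\left[1-V(s,k)\right]\;,
\label{eq:ring}
\end{equation}
where $k\in(-\pi,\pi]$ runs over multiples of $2\pi/L$ and $[s^L]$ extracts a Taylor coefficient. The term $R$ collects the pairs with no simple gap at all. They have $j=|n|+|n'|-2L\ge2L$, so the same counting yields $|R|\le L^2\sum_{j\ge2L}(K_1r)^j$. This is $O(L^23^{-L})$ for small $r$.

\emph{The dominant pole.} By (\ref{eq:V}) and Rouch\'e's theorem, $1-V$ has exactly one zero in $|s|\le3$. We call it $s=e^{-\phi}$. The function $\phi(z,z',k)$ is analytic, and
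\begin{equation}
\phi=2zz'\cos k+O(r^4)\;.
\label{eq:phi}
\end{equation}
The coefficient $-L[s^L]\ln(1-V)$ is the integral of $s^{-L}\partial_sV/(1-V)$ against $ds/2\pi i$ around the origin. Moving the contour to $|s|=3$ turns (\ref{eq:ring}) into
\begin{equation}
\frac{G}{4(zz')^L}=\sum_ke^{L\phi(z,z',k)}+O(L^23^{-L})\;.
\label{eq:poles}
\end{equation}

Every term of $V$ that depends on $k$ contains both $z$ and $z'$. Thus $\phi(0)-\phi(k)$ is divisible by $zz'$. It is also even in $k$, so (\ref{eq:phi}) and Cauchy's estimates give
\[
\phi(0)-\phi(k)=2zz'(1-\cos k)+O(|zz'|\,r^2k^2)
\]
for real $|k|\le\pi$.

Take $z,z'$ in a small complex neighborhood of $I$, where $|\arg zz'|\le\pi/4$. If $t_0$ is small enough, the real part of the last expression is at least $|zz'|k^2/4$. Near $k=0$ the expression equals $\alpha k^2+O(k^4)$, with $\alpha=zz'[1+O(r^2)]$ and ${\rm Re}\,\alpha>0$. In the variable $k\sqrt L$ the sum in (\ref{eq:poles}) is a Riemann sum, of mesh $2\pi/\sqrt L$, dominated by a Gaussian. Since $|e^{\phi}|\ge1/2$, the remainder is negligible, and
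\begin{equation}
G=4(zz')^L\,e^{L\phi(z,z',0)}\sqrt{\frac L{4\pi\alpha}}\;[1+o(1)]\;,
\label{eq:asym}
\end{equation}
uniformly in this neighborhood.

For large $L$, $G$ therefore has no zero there and is positive on $I\times I$. Applying Cauchy's estimates to (\ref{eq:phi}) and to the logarithm of (\ref{eq:asym}), we find on $I\times I$
\[
\partial_z\partial_{z'}\ln G=L\,[2+O(r^2)]+O(1)\;.
\]
Only the last term depends on $I$. Finally, because $G$ is symmetric,
\[
-\ln C_{DW}=\frac12\int_t^{t'}\!dz\int_t^{t'}\!dz'\;\partial_z\partial_{z'}\ln G\;,
\]
which proves (\ref{eq:square}).

\paragraph*{Discussion and conclusions ---}
The data of \cite{lukic} pointed to a contrast between two observables: the total free energy keeps a memory of other temperatures, and the domain wall free energy loses it. Result 1 proves the first statement, on average over temperatures, for square samples and down to $T=0$. Results 2 and 3 prove the second one in two limits of diverging size, with explicit rates.

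Result 3 also controls the domain wall entropy $S_{DW}=-\partial_TF_{DW}$. Let $S_\perp$ be the part of $S_{DW}$ that is uncorrelated with $F_{DW}$. Expanding (\ref{eq:square}) to second order in $T'-T$ gives
\[
\overline{S_\perp^2}\,\big/\,\overline{F_{DW}^2}=2L\,(dt/dT)^2\,(1+\eta)\;.
\]
The entropy thus exceeds the free energy by a factor of order $L^{1/2}$. The dominance of entropy on which the droplet argument \cite{braymoore} relies is in this case a theorem.

Our value $\zeta=1/2$ does not contradict the estimate $0.95\pm0.05$. That estimate concerns low temperature samples smaller than the correlation length. Both of our regimes lie beyond that length, where $F_{DW}$ is small, and they show that chaos survives there.

We have not proved that $C_{DW}\to0$ for $L\times L$ samples at low temperature, and we have not determined the exponent of the limit $T\to0$. The obstacle in Result 2 is the loss of a factor $e^{cW}$ each time two pieces of a sample are joined. It forces us to use patterns with of order $W^2$ couplings, and so limits the width to $\sqrt{\ln L}$. Reaching square samples along these lines would require joining estimates that are local in the transverse direction.

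\end{document}
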